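# A short proof of the recovery of absorption in radiative transport from a single measurement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Acosta showed that one outflow measurement generically determines a weak absorption coefficient together with an unknown isotropic initial state of radiation. We give elementary proofs of both of his main results.

For the linear problem, his Fredholm system follows by applying a left inverse to Duhamel's formula, and the required compactness follows from a change to polar coordinates. For the nonlinear problem we use one weighted inequality along rays, with no control theory or compactness. This also removes the smallness and genericity assumptions from the nonlinear theorem.

## 1. Introduction

In optical imaging, the density $w(t,x,\theta)$ of light at a point $x\in\Omega$, travelling in a direction $\theta$ of the unit sphere $\mathbb S$, obeys the radiative transport equation
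$$
\dot w+\theta\cdot\nabla w+\mu_{\rm a}w+\mu_{\rm s}(I-\mathcal K)w=0\quad\text{in }[0,\tau]\times\Omega\times\mathbb S,\qquad w(0)=w_0. \tag{1}
$$
The scattering coefficient $\mu_{\rm s}$ and the scattering operator $\mathcal K$ are given. The task is to find the absorption $\mu_{\rm a}$ from the light leaving $\Omega$, without knowing $w_0$.

Suppose that $\tilde w$ solves (1) with absorption $\tilde\mu_{\rm a}$, initial state $\tilde w_0$, and the same inflow as $w$. Set
$$
u=w-\tilde w,\qquad \sigma=\tilde w,\qquad f=\tilde\mu_{\rm a}-\mu_{\rm a},\qquad u_0=w_0-\tilde w_0. \tag{2}
$$
Then $u$ has no inflow, starts from $u_0$, and solves (1) with right-hand side $\sigma f$. This leads to a linear problem: find $f$ and $u_0$ when $\sigma$ is known.

Results based on many measurements are surveyed by Bal [3]. Single measurements have mostly been treated by the Carleman method of Bukhgeim–Klibanov [4]; see Klibanov–Pamyatnykh [9] and Machida–Yamamoto [12, 13]. In those works the initial state is known, or its norm appears among the data. Acosta [1] allowed it to be unknown, provided it is *isotropic*, that is, independent of $\theta$.

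The proof in [1], the only one we know, starts from the controllability theorem of [2] and derives a Fredholm system by two duality computations. It obtains compactness from regularized controls, a stationary transport problem, the velocity averaging lemma [7], Sobolev embedding and an approximation of $\sigma$. It concludes with the analytic Fredholm theorem and a perturbation argument for the nonlinear problem.

We make three simplifications.

1. We let the radiation continue past the boundary, so that the measurement is part of the final state. The Fredholm system can then be read off from Duhamel's formula.
2. The squared norm of a freely transported source is a quadratic form with kernel bounded by $C|x-y|^{1-n}$. This gives compactness directly for bounded measurable weights.
3. An affine function of $\theta$ is determined by its values on a hemisphere. Combined with a weighted integration along rays, this solves the nonlinear problem independently of the linear one. The same integration proves controllability.

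Apart from elementary analysis, we use only basic semigroup theory and the Riesz–Schauder theorem on the spectrum of a compact operator. No result of [1] or [2] is assumed.

Several ideas are borrowed. The Fredholm system, the cancellation (9) and the segment used to prove density come from [1]. The duality between control and observation is classical [11], as is the passage to the whole space (see [5]). The kernel computation is the usual one for the X-ray transform, and Stefanov–Uhlmann [14] use such kernels in stationary transport. The quadratic weight is that of Klibanov–Pamyatnykh [8, 9] and Klibanov–Yamamoto [10], and differentiation in time goes back to [4]. The hemisphere argument and the global form of Theorem 2.6 appear to be new.

## 2. Background and statement of main results

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a smooth, bounded, convex domain with outer normal $\nu$. Place the origin anywhere in $\Omega$ and put $R=\sup_\Omega|x|$. Let $d\theta$ be the uniform probability measure on $\mathbb S$, and let $\gamma_\pm$ denote restriction to
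$$\Gamma_\pm=\{(x,\theta)\in\partial\Omega\times\mathbb S:\ \pm\nu\cdot\theta>0\}.$$
We use the real Hilbert spaces
$$
\mathbb H=L^2(\mathbb R^n\times\mathbb S),\quad \mathbb V=L^2(\Omega\times\mathbb S),\quad \mathbb T_+=L^2(\Gamma_+;\nu\cdot\theta\,dS\,d\theta),\quad \mathbb Y=L^2([0,\tau];\mathbb T_+).
$$
Coefficients, sources and initial data are extended by zero outside $\Omega$, so that $L^2(\Omega)\subset\mathbb V\subset\mathbb H$. The average $P_\theta v=\int_{\mathbb S}v\,d\theta$ is the orthogonal projection of $\mathbb V$ onto $L^2(\Omega)$. We also write $P_tv=\int_0^\tau v\,dt$.

As in [1], the coefficients $\mu_{\rm a},\mu_{\rm s}\in L^\infty(\Omega)$ are nonnegative, with sup norms $\overline\mu_{\rm a},\overline\mu_{\rm s}$. The scattering operator is $\mathcal Kv=\int_{\mathbb S}\kappa(x,\theta,\theta')v(x,\theta')\,d\theta'$, where
$$
0\le\kappa\in L^\infty,\qquad \int_{\mathbb S}\kappa\,d\theta'=1,\qquad \kappa(x,\theta,\theta')=\kappa(x,-\theta',-\theta).
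$$
Thus $\kappa$ also has integral one in $\theta$, and for almost every $x$ the operator $\mathcal K$ is a contraction on $L^2(\mathbb S)$ and on $L^\infty(\mathbb S)$. Put
$$M=\mu_{\rm a}+\mu_{\rm s}(I-\mathcal K),\qquad A=\theta\cdot\nabla+M.$$
Then $\|M\|\le\overline\mu_{\rm a}+2\overline\mu_{\rm s}$, and $M$ acts on isotropic functions as multiplication by $\mu_{\rm a}$.

**Definition 2.1 (Direct Problem).** For data $v_0\in\mathbb V$ and $g\in L^2([0,\tau];\mathbb V)$, find the mild solution of
$$\dot v+Av=g\quad\text{in }[0,\tau]\times\Omega\times\mathbb S,\qquad v(0)=v_0,\qquad\gamma_-v=0.$$

We solve this problem in the whole space. Free transport $v_0\mapsto v_0(x-t\theta,\theta)$ is a unitary group on $\mathbb H$, and $M$ is bounded. Hence $-A$, with domain $\{v\in\mathbb H:\theta\cdot\nabla v\in\mathbb H\}$, generates a group $U(t)$ with $\|U(t)\|\le e^{|t|\|M\|}$ [6, Section III.1]. The function
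$$
v(t)=U(t)v_0+\int_0^tU(t-r)g(r)\,dr \tag{3}
$$
is the unique element of $C([0,\tau];\mathbb H)$ that starts from $v_0$ and is absolutely continuous, with derivative $g-Mv$, along almost every ray $t\mapsto(t,y+t\theta,\theta)$.

By convexity, a ray lies in $\Omega$ during at most one time interval. Along the ray, $v$ is zero before that interval and constant after it. So $v$ restricts to the solution of the direct problem, it vanishes for $|x|>R+\tau$, and
$$
\gamma_+v=Ev(\tau),\qquad\text{where }(Ez)(t,x,\theta)=z(x+(\tau-t)\theta,\theta)\ \text{ for }(x,\theta)\in\Gamma_+.
$$
For fixed $\theta$, the map $(t,x)\mapsto x+(\tau-t)\theta$ used here is injective with Jacobian $\nu\cdot\theta$. Therefore $E:\mathbb H\to\mathbb Y$ is bounded and
$$
\|\gamma_+v\|_{\mathbb Y}=\|v(\tau)\|_{L^2((\mathbb R^n\setminus\Omega)\times\mathbb S)}. \tag{4}
$$
Formula (3) now gives
$$
\gamma_+v=\mathcal Ov_0+\mathcal Bg,\qquad \mathcal O=EU(\tau)|_{\mathbb V},\qquad \mathcal Bg=E\int_0^\tau U(\tau-t)g(t)\,dt. \tag{5}
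$$

Suppose that $v_0\in H_0^1(\Omega)$ and $g\in C^1([0,\tau];\mathbb V)$. Then $v(t)$ stays in the domain of $A$, and differentiating (3) shows that $\dot v$ is the solution with data $(g(0)-Av_0,\dot g)$. Since $\dot v=-\theta\cdot\nabla v$ outside $\Omega$, we also have $\partial_tEv(\tau)=E\dot v(\tau)$. Thus
$$
\partial_t\gamma_+v=\gamma_+\dot v=\mathcal O\big(g(0)-Av_0\big)+\mathcal B\dot g. \tag{6}
$$

### 2.1. Tools from control theory

A control $\eta\in\mathbb Y$ drives the adjoint problem
$$\dot\psi+\theta\cdot\nabla\psi-M^*\psi=0\quad\text{in }[0,\tau]\times\Omega\times\mathbb S,\qquad\psi(\tau)=0,\qquad\gamma_+\psi=\eta.$$
Its solution is the restriction of $U(\tau-t)^*E^*\eta$ to $\Omega$. Indeed, this function solves the equation and is constant along rays outside $\Omega$. Its final state $E^*\eta$ vanishes in $\Omega$ and equals $\eta(t,x,\theta)$ at $(x+(\tau-t)\theta,\theta)$. Comparison with (5) gives
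$$\psi=\mathcal B^*\eta,\qquad\psi(0)=\mathcal O^*\eta.$$

We call $\tau$ a *steering time* if every $\phi\in\mathbb V$ equals $\psi(0)$ for some $\eta$. This says that $\mathcal O^*$ is onto. Equivalently, $\mathcal O$ is bounded below, or $\mathcal O^*\mathcal O$ is invertible.

For such $\tau$, let $\mathcal C\phi$ be the control of least norm and $\mathcal S\phi$ the resulting solution $\psi$, as in [1]. The least-norm solution of $\mathcal O^*\eta=\phi$ is the one in $(\ker\mathcal O^*)^\perp=\operatorname{ran}\mathcal O$. Hence
$$
\mathcal C=\mathcal O(\mathcal O^*\mathcal O)^{-1},\qquad \mathcal S=\mathcal B^*\mathcal C,\qquad \mathcal C^*\mathcal O=I. \tag{7}
$$

**Theorem 2.2.** *Every $\tau>2R$ is a steering time, whatever the coefficients.*

Exact controllability was proved in [10] for regular coefficients and in [2] for weak scattering. Theorem 2.2 is case (a) of Lemma 3.2 below.

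### 2.2. Main results for the inverse problem

In [1], initial states satisfy $u_0,\theta\cdot\nabla u_0\in\mathbb V$ and $\gamma_-u_0=0$. For isotropic $u_0$ this means $u_0\in H^1_0(\Omega)$, because $\|\theta\cdot\nabla u_0\|^2=\|\nabla u_0\|^2/n$ and every boundary point has a hemisphere of incoming directions.

**Definition 2.3 (Linear Inverse Problem).** Let $u$ solve the direct problem with data $(u_0,\sigma f)$, where $f\in L^2(\Omega)$. Determine $f$ and $u_0$ from $\sigma$ and $m=\gamma_+u$.

**Definition 2.4 (Nonlinear Inverse Problem).** Let $w,\tilde w\in C^1([0,\tau];\mathbb V)$ be strong solutions of (1) for $(\mu_{\rm a},w_0)$ and $(\tilde\mu_{\rm a},\tilde w_0)$, with a common inflow $h$. Bound $\mu_{\rm a}-\tilde\mu_{\rm a}$ and $w_0-\tilde w_0$ in terms of $\gamma_+w-\gamma_+\tilde w$.

The first theorem is Main Result 1 of [1].

**Theorem 2.5 (Main Result 1).** *Let $\tau$ be a steering time, write $\sigma_0=\sigma(0)$, and assume that*

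- *(i) $|P_\theta\sigma_0|\ge\delta$ almost everywhere in $\Omega$, for some $\delta>0$;*
- *(ii) $\sigma\in C^1([0,\tau];L^\infty(\Omega\times\mathbb S))$;*
- *(iii) $u_0$ is isotropic, so that $u_0\in H_0^1(\Omega)$.*

*Then*
$$
\begin{bmatrix}P_\theta\sigma_0+(P_\theta P_t\dot\sigma\mathcal S)^*&-\mu_{\rm a}\\ (P_\theta P_t\sigma\mathcal S)^*&I\end{bmatrix}
\begin{bmatrix}f\\u_0\end{bmatrix}
=\begin{bmatrix}P_\theta\mathcal C^*\dot m\\P_\theta\mathcal C^*m\end{bmatrix}. \tag{8}
$$
*The operators $P_\theta P_t\dot\sigma\mathcal S$ and $P_\theta P_t\sigma\mathcal S$ are compact on $L^2(\Omega)$, and the matrix is Fredholm of index zero on $L^2(\Omega)\times L^2(\Omega)$.*

*Now fix a steering time $\tau$ for the medium without absorption. The functions satisfying (i) and (ii) contain an open dense set $\mathcal U$, independent of $\mu_{\rm a}$, with the following property. For each $\sigma\in\mathcal U$ and all sufficiently small $\overline\mu_{\rm a}$, the time $\tau$ is still a steering time, the matrix in (8) is invertible, and*
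$$\|f\|_{L^2(\Omega)}+\|u_0\|_{L^2(\Omega)}\le C\|m\|_{H^1([0,\tau];\mathbb T_+)}$$
*with $C$ independent of $f$, $u_0$ and $\mu_{\rm a}$.*

The condition on $\tau$ in the second part is implicit in [1], where $\tau$ stays fixed while $\overline\mu_{\rm a}$ ranges down to zero. The upper right entry of (8) is printed there as $+\mu_{\rm a}$. Our derivation gives $-\mu_{\rm a}$, and the Fredholm and invertibility assertions hold for either sign. The proof is also unchanged if $L^\infty$ in (ii) is replaced by $C(\overline\Omega\times\mathbb S)$.

The second theorem strengthens Main Result 2 of [1].

**Theorem 2.6 (Main Result 2).** *Let $\tau>R$. In the nonlinear inverse problem, suppose that $w_0$ and $\tilde w_0$ are isotropic and that one of the two solutions, say $\tilde w$, satisfies (i) and (ii). Then*
$$
\|\mu_{\rm a}-\tilde\mu_{\rm a}\|_{L^2(\Omega)}+\|w_0-\tilde w_0\|_{L^2(\Omega)}\le C\|\gamma_+w-\gamma_+\tilde w\|_{H^1([0,\tau];\mathbb T_+)}.
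$$
*In particular, equal outflows imply $\mu_{\rm a}=\tilde\mu_{\rm a}$ and $w_0=\tilde w_0$. The constant depends only on $n,R,\tau,\delta$ and an upper bound for the sup norms of $\mu_{\rm a},\tilde\mu_{\rm a},\mu_{\rm s},\tilde w_0,\nabla\tilde w_0,h,\dot h$.*

Unlike [1], we require neither $\tilde w\in\mathcal U$ nor small absorption. The condition $\tau>R$ holds for every steering time, as we check at the end of Section 3.

The statement in [1] has $h=0$. We allow any common inflow because, for $h=0$, an isotropic $\tilde w_0$ lies in $H^1_0(\Omega)$ and so cannot satisfy (i). With inflow the hypotheses can be met, for example by $\tilde w=e^{-ct}$ and $\tilde\mu_{\rm a}=c$.

## 3. Proof of the main results

For $b\in L^\infty([0,\tau]\times\Omega\times\mathbb S)$, define an operator on $L^2(\Omega)$ by
$$Q_bf=P_\theta\,\mathcal C^*\mathcal B(bf).$$
Clearly $\|Q_b\|\le C\|b\|_\infty$. By (7), $\langle Q_bf,\phi\rangle=\langle bf,\mathcal S\phi\rangle$ for all $\phi\in L^2(\Omega)$, so $Q_b=(P_\theta P_tb\mathcal S)^*$.

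**Proof of Theorem 2.5.** By (5) and (6),
$$m=\mathcal Ou_0+\mathcal B(\sigma f),\qquad \dot m=\mathcal O(\sigma_0f-Au_0)+\mathcal B(\dot\sigma f).$$
Since $u_0$ is isotropic and $\theta$ has mean zero,
$$
P_\theta Au_0=P_\theta(\theta\cdot\nabla u_0+\mu_{\rm a}u_0)=\mu_{\rm a}u_0. \tag{9}
$$
Applying $P_\theta\mathcal C^*$ to $m$ and $\dot m$, and using $\mathcal C^*\mathcal O=I$, gives (8).

Let $D$ be multiplication by $P_\theta\sigma_0$, which is invertible by (i). The matrix in (8) is
$$\begin{bmatrix}D&-\mu_{\rm a}\\0&I\end{bmatrix}+\begin{bmatrix}Q_{\dot\sigma}&0\\Q_\sigma&0\end{bmatrix}.$$
The first summand is invertible. Every $Q_b$, and hence its adjoint, is compact by Lemma 3.1 below. This proves the first part.

For the second part, begin with $\mu_{\rm a}=0$. The matrix is then triangular, and it is invertible whenever $D+Q_{\dot\sigma}$ is. Let $\mathcal U$ be the set of $\sigma$ satisfying (i) and (ii) for which $D+Q_{\dot\sigma}$ is invertible. This set is open, since the operator depends continuously on $\sigma$.

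To see that $\mathcal U$ is dense, replace $\sigma$ by $\sigma_0+\lambda(\sigma-\sigma_0)$. This preserves (i) and (ii) and changes the operator to
$$D\,(I+\lambda D^{-1}Q_{\dot\sigma}).$$
The nonzero spectrum of the compact operator $D^{-1}Q_{\dot\sigma}$ consists of isolated points. So the displayed operator is invertible for all real $\lambda\ne1$ close to $1$.

Finally, fix $\sigma\in\mathcal U$ and let $\overline\mu_{\rm a}\to0$. If $U^0$ is the group for zero absorption, then
$$U(t)-U^0(t)=-\int_0^tU(t-r)\,\mu_{\rm a}\,U^0(r)\,dr$$
tends to zero in norm, uniformly on $[0,\tau]$. By (5), $\mathcal O$ and $\mathcal B$ converge in norm to their values at zero absorption. Hence $\mathcal O^*\mathcal O$ is invertible for small $\overline\mu_{\rm a}$, and by (7) both $\mathcal C$ and the matrix converge in norm. The matrix is therefore invertible for small $\overline\mu_{\rm a}$, with uniformly bounded inverse. Applying that inverse to (8) gives the stability estimate. ∎

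It remains to prove the compactness used above.

**Lemma 3.1.** *For every $b\in L^\infty([0,\tau]\times\Omega\times\mathbb S)$, the map $f\mapsto\mathcal B(bf)$ is compact from $L^2(\Omega)$ to $\mathbb Y$.*

**Proof.** Under free transport, the source $bf$ produces at time $t$ the state
$$(T_tf)(x,\theta)=\int_0^t(bf)\big(r,x-(t-r)\theta,\theta\big)\,dr.$$
Write its square as twice an integral over pairs of times $r<r+\rho$, and translate $x$:
$$
\|T_tf\|_{\mathbb H}^2=2\int_\Omega\int_{\mathbb S}\int_0^t\int_0^{t-\rho}b(r,x,\theta)\,b(r+\rho,x+\rho\theta,\theta)\,f(x)f(x+\rho\theta)\,dr\,d\rho\,d\theta\,dx.
$$
Here $(\rho,\theta)$ are polar coordinates for $y=x+\rho\theta$. Hence
$$\|T_tf\|_{\mathbb H}^2=\int_\Omega\int_\Omega k_t(x,y)f(x)f(y)\,dy\,dx,\qquad |k_t(x,y)|\le C|x-y|^{1-n}.$$
The part of $k_t$ on $|x-y|\ge\varepsilon$ is Hilbert–Schmidt. The rest has operator norm at most $C\varepsilon$, by Young's inequality. So $k_t$ defines a compact operator. If $f_j\rightharpoonup0$ in $L^2(\Omega)$, it follows that $\|T_tf_j\|\to0$ for each $t$, with a bound uniform in $t$ and $j$.

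Now let $v$ be the solution (3) with data $(0,bf)$. Then $v(t)-T_tf$ is the solution with data $(0,-MT_tf)$, so
$$\mathcal B(bf)=ET_\tau f-\mathcal B\big(t\mapsto MT_tf\big).$$
For $f=f_j$ both terms tend to zero, the second by dominated convergence. ∎

The next lemma supplies Theorem 2.2 in case (a) and Theorem 2.6 in case (b). Functions may take values in $\mathbb R^2$, with the equation acting on each component.

**Lemma 3.2.** *Let $v$ be given by (3), with $\overline\mu_{\rm a},\overline\mu_{\rm s}\le L$. Suppose that either*

- *(a) $\tau>2R$ and $g=0$; or*
- *(b) $\tau>R$ and, for almost all $(t,x)$, the function $v_0(x,\cdot)$ is affine in $\theta$ and*
$$\|g(t,x,\cdot)\|_{L^2(\mathbb S)}\le L\|v_0(x,\cdot)\|_{L^2(\mathbb S)}.$$

*Then $\|v_0\|_{\mathbb V}\le C\|\gamma_+v\|_{\mathbb Y}$, where $C=C(n,R,\tau,L)$.*

**Proof.** Put $t_0=\tau/2$ in case (a) and $t_0=0$ in case (b). Choose $\beta\in(0,1)$ so that $d=\beta(\tau-t_0)^2-R^2>0$. For $s>0$ let
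$$\varphi=|x|^2-\beta(t-t_0)^2,\qquad N(t)=\|e^{s\varphi(t)}v(t)\|_{\mathbb H},\qquad N_*=\max_{[0,\tau]}N.$$
These norms are finite because $v$ has bounded support. Let $G=g-Mv$ be the derivative of $v$ along rays. The weight commutes with $M$, and in case (b) it decreases with $t$. Thus in both cases
$$\|e^{s\varphi(t)}G(t)\|_{\mathbb H}\le4LN_*.$$

Restrict all functions to a ray $x=y+t\theta$. There $\varphi$ is a quadratic polynomial in $t$ with leading coefficient $1-\beta$. Given $t$, let $t_1=\tau$ if $\varphi'(t)\ge0$, and $t_1=0$ otherwise. For $r$ between $t$ and $t_1$ we have $\varphi(r)-\varphi(t)\ge(1-\beta)(r-t)^2$. Integrating $G$ from $t_1$ to $t$ therefore gives
$$
e^{s\varphi(t)}|v(t)|\le e^{s\varphi(t_1)}|v(t_1)|+\int_0^\tau e^{-s(1-\beta)(r-t)^2}\,e^{s\varphi(r)}|G(r)|\,dr. \tag{10}
$$
Take the $L^2$ norm in $(y,\theta)$, use Minkowski's inequality, and maximize over $t$:
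$$
N_*\le N(0)+N(\tau)+\varepsilon N_*,\qquad \varepsilon=4L\sqrt{\frac{\pi}{s(1-\beta)}}. \tag{11}
$$

We now bound the endpoint terms, with constants $C$ independent of $s$. At time $\tau$ we have $\varphi\le-d$ in $\Omega$, and $\|v(\tau)\|\le C\|v_0\|$ by (3). Using (4) outside $\Omega$, we get
$$N(\tau)\le Ce^{-sd}\|v_0\|+e^{s(R+\tau)^2}\|\gamma_+v\|.$$

In case (a), $\varphi\le-d$ in $\Omega$ also at time $0$, so $N(0)\le e^{-sd}\|v_0\|$.

In case (b), $\varphi'(0)=2y\cdot\theta$. So (10) holds with $t=0$ and $t_1=\tau$ on the hemisphere $y\cdot\theta\ge0$. An affine function of $\theta$ that vanishes on a hemisphere is zero. By finite dimensionality and rotation invariance, the $L^2(\mathbb S)$ norm of an affine function is thus at most $c_n$ times its $L^2$ norm on any hemisphere. Taking the norm of (10) over the set $y\cdot\theta\ge0$ yields
$$N(0)\le c_n\big(N(\tau)+\varepsilon N_*\big).$$

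Insert these bounds into (11). In either case, once $s$ is so large that $(1+c_n)\varepsilon\le1/2$,
$$N_*\le Ce^{-sd}\|v_0\|+Ce^{s(R+\tau)^2}\|\gamma_+v\|.$$
On the other hand, $v_0=U(-t_0)v(t_0)$ in both cases, and $\varphi\ge0$ at time $t_0$. Hence $\|v_0\|\le CN_*$. Fixing $s$ large enough absorbs the first term on the right and proves the lemma. ∎

**Proof of Theorem 2.6.** Use the notation (2). The state $u_0$ is isotropic and has no inflow, so $u_0\in H^1_0(\Omega)$.

We first bound $\sigma=\tilde w$ by the quantities listed in the theorem. Let $z$ be a bounded solution of the equation for $\tilde w$. Integrating back along rays, to time zero or to $\Gamma_-$, gives
$$\|z(t)\|_\infty\le\|z(0)\|_\infty+\|\gamma_-z\|_\infty+\big(\|\tilde\mu_{\rm a}\|_\infty+2\overline\mu_{\rm s}\big)\int_0^t\|z(r)\|_\infty\,dr.$$
Apply Gronwall's inequality to $\sigma$ and to its difference quotients in time. Since $\dot\sigma(0)=-\theta\cdot\nabla\tilde w_0-\tilde\mu_{\rm a}\tilde w_0$, we obtain $|\sigma|+|\dot\sigma|\le C$, with $C$ as in the theorem.

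The pair $v=(u,\dot u)$ solves the direct problem with
$$v_0=\big(u_0,\ \tilde w_0f-\mu_{\rm a}u_0-\theta\cdot\nabla u_0\big),\qquad g=(\sigma f,\dot\sigma f).$$
Because $\tilde w_0$ is isotropic, $v_0$ is affine in $\theta$. Averaging its second component gives $\tilde w_0f=P_\theta\dot u(0)+\mu_{\rm a}u_0$. By (i),
$$\delta|f(x)|\le(1+\overline\mu_{\rm a})\,\|v_0(x,\cdot)\|_{L^2(\mathbb S)}.$$
So Lemma 3.2(b) applies. Together with (6), it gives
$$\|f\|+\|u_0\|\le C\|v_0\|\le C\|\gamma_+v\|_{\mathbb Y}=C\|\gamma_+u\|_{H^1([0,\tau];\mathbb T_+)}.\qquad∎$$

**Remark.** Every steering time exceeds $R$, so Theorem 2.6 covers the observation times of [1]. To see this, let $\tau\le R$. Since the origin is an interior point, $\Omega$ contains a closed segment from some $x_0$ to $x_0+\tau\theta_0$. Let $v_0$ be the indicator of $\{|x-x_0|+|\theta-\theta_0|<\rho\}$, and let $z$ be its evolution with $\mathcal K$ deleted from the equation. For small $\rho$, the beam $z$ stays in $\Omega$ until time $\tau$, so $\mathcal Ov_0=\mathcal B(\mu_{\rm s}\mathcal Kz)$. Since $\kappa$ is bounded, the Cauchy–Schwarz inequality gives $\|\mathcal Kz(t)\|\le C\rho^{(n-1)/2}\|v_0\|$. Letting $\rho\to0$ shows that $\mathcal O$ is not bounded below.

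## References

[1] S. Acosta, *Recovery of the absorption coefficient in radiative transport from a single measurement*, Inverse Probl. Imaging **9** (2015), 289–300. arXiv:1308.4655.

[2] S. Acosta, *Time reversal for radiative transport with applications to inverse and control problems*, Inverse Problems **29** (2013), 085014. arXiv:1304.3047.

[3] G. Bal, *Inverse transport theory and applications*, Inverse Problems **25** (2009), 053001.

[4] A. L. Bukhgeim and M. V. Klibanov, *Global uniqueness of a class of multidimensional inverse problems*, Soviet Math. Dokl. **24** (1981), 244–247.

[5] M. Choulli and P. Stefanov, *Inverse scattering and inverse boundary value problems for the linear Boltzmann equation*, Comm. Partial Differential Equations **21** (1996), 763–785.

[6] K.-J. Engel and R. Nagel, *One-Parameter Semigroups for Linear Evolution Equations*, Springer, 2000.

[7] F. Golse, P.-L. Lions, B. Perthame and R. Sentis, *Regularity of the moments of the solution of a transport equation*, J. Funct. Anal. **76** (1988), 110–125.

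[8] M. V. Klibanov and S. E. Pamyatnykh, *Lipschitz stability of a non-standard problem for the non-stationary transport equation via a Carleman estimate*, Inverse Problems **22** (2006), 881–890.

[9] M. V. Klibanov and S. E. Pamyatnykh, *Global uniqueness for a coefficient inverse problem for the non-stationary transport equation via Carleman estimate*, J. Math. Anal. Appl. **343** (2008), 352–365.

[10] M. V. Klibanov and M. Yamamoto, *Exact controllability for the time dependent transport equation*, SIAM J. Control Optim. **46** (2007), 2071–2095.

[11] J.-L. Lions, *Exact controllability, stabilization and perturbations for distributed systems*, SIAM Rev. **30** (1988), 1–68.

[12] M. Machida and M. Yamamoto, *Global Lipschitz stability in determining coefficients of the radiative transport equation*, Inverse Problems **30** (2014), 035010. arXiv:1212.6730.

[13] M. Machida and M. Yamamoto, *Global Lipschitz stability for inverse problems for radiative transport equations*, arXiv:2009.04277 (2020).

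[14] P. Stefanov and G. Uhlmann, *An inverse source problem in optical molecular imaging*, Anal. PDE **1** (2008), 115–126. arXiv:0803.4034.
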